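\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\kl}{kl}

\title{Cycles in random cycle-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest possible expected number of cycles in a uniformly random cycle-factor of a $d$-regular digraph on $n\ge d\log^2 d$ vertices is $\frac nd\paren{H_d+\Theta\paren{\frac1{\log\log d}}}$.
\end{abstract}

\maketitle

We find how many cycles a random cycle-factor of a regular digraph can have, up to a constant factor in the second-order term.
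Digraphs may have loops and antiparallel arcs, but no parallel arcs.
A \emph{cycle-factor} of $G$ is a permutation $\sigma$ of the vertices such that $x\to\sigma(x)$ is an arc for every $x$, and $c(G)$ denotes the expected number of cycles in a uniformly random cycle-factor.
The complete digraph $K_d^\circ$ with all loops has $c(K_d^\circ)=H_d=1+\frac12+\dots+\frac1d$, so a disjoint union of copies of $K_d^\circ$ on $n$ vertices has $c(G)=\frac ndH_d$.
Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser~\cite{CDGHMM} conjectured that this is the maximum among $d$-regular digraphs.
Gajjala~\cite{Gaj} disproved this for every $d\ge3$, asked for the true maximum, and conjectured that it is $(1+o(1))\frac ndH_d$ as $d\to\infty$.
We prove Gajjala's conjecture in the following sharp form.

\begin{theorem}\label{thm:main}
There are constants $c_0,C_0>0$ such that the following holds for all large $d$.
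Every $d$-regular digraph $G$ on $n$ vertices satisfies
\[
c(G)\le\frac nd\paren{H_d+\frac{C_0}{\log\log d}},
\]
and for every $n\ge d\log^2d$ some such $G$ satisfies $c(G)\ge\frac nd\paren{H_d+\frac{c_0}{\log\log d}}$.
\end{theorem}

So the original conjecture is correct up to $o(1)$ cycles per clique, although this error tends to zero very slowly.
In our examples, a set of about $2d$ vertices has $4\log d$ loops in almost every cycle-factor.
The only way to avoid these loops is to send a cycle through a series of about $\log\log d$ slightly damaged cliques, each of which makes the detour less likely by a constant factor.

\medskip

Here is an outline of the upper bound. Reveal the arcs of $\sigma$ in random order.
Let $M$ measure how often the arc that would close a cycle is missing from $G$, let $X$ measure how strongly $\sigma$ prefers that arc when it is present, and let $\Lambda$ be the entropy deficit of $\sigma$. Then
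\begin{align*}
c(G)&=\tfrac ndH_d-M+X &&\text{\footnotesize an identity}\\
X&\le O\paren{\tfrac{1}{\log\log d}}\cdot\paren{\Lambda+M+\tfrac nd} &&\text{\footnotesize the preference costs entropy}\\
\Lambda&\le O\paren{M+\tfrac nd} &&\text{\footnotesize few missing arcs force near-cliques.}
\end{align*}
The last line uses a lower bound on permanents, which is proved in the appendix.

Some earlier results are closely related.
Vishnoi~\cite{Vis} showed that $c(G)=O(n/\sqrt{\log d})$ and used this to find short tours in regular graphs.
The best previous upper bound that we know is $c(G)=O(\frac nd\log d)$, from~\cite{CDGHMM}, where it is applied to tours and to the path partition conjecture of Magnant and Martin~\cite{MM}.
We take our starting point from~\cite{CDGHMM}: Br\'egman's upper bound~\cite{Bre} on the number of cycle-factors is close to the lower bound of Egorychev~\cite{Ego} and Falikman~\cite{Fal}, so the steps in Radhakrishnan's entropy proof~\cite{Rad} of Br\'egman's bound must be nearly uniform.
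Two other devices that we use, running the chain rule in both directions and bounding a product of in- and out-degrees through their sum, appear in the work of Sah, Sawhney, and Zhao~\cite{SSZ} on walks in tournaments and in its appendix by Dong and \'Slusarczyk.

For $d=2$ the union of cliques is extremal~\cite{Gaj}.
Theorem~\ref{thm:main} does not identify the exact extremal digraphs for larger $d$, and we do not know whether $c_0$ and $C_0$ can be taken asymptotically equal.

\medskip

We now set up the proof. Throughout, $d$ is large, $L=\log d$, and $\omega=\log L$. Implied constants are absolute unless a subscript says otherwise.
Let $\sigma$ be a uniformly random cycle-factor of $G$, and write $\per G$ for the number of cycle-factors.

Give the vertices independent uniform times $T_x\in[0,1]$, and put $R_t=\{x:T_x\le t\}$.
We let $t$ decrease from $1$ to $0$, revealing the arc $x\to\sigma(x)$ as $t$ passes $T_x$.
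The \emph{history} at time $t$ consists of $T_x$ and $\sigma(x)$ for all $x\notin R_t$, and a quantity is \emph{adapted} if it is determined by the history.
The revealed arcs form cycles and paths. We call the paths, including those with one vertex, \emph{strands}.
Each $x\in R_t$ is the end of a strand, whose start $\tau(x)$ lies in $\sigma(R_t)$.
We say that $x$ \emph{closes} a cycle if it is the last vertex of that cycle to be revealed, that is, if $\sigma(x)=\tau(x)$ at time $T_x$.

An arc $x\to y$ is \emph{available} if $x\in R_t$ and $y\in\sigma(R_t)$. Let $s=s_t(x)$ be the number of available arcs out of $x$.
Given $\sigma$ and $x\in R_t$, the variable $s-1$ is binomial with parameters $d-1$ and $t$. In particular, $s_{T_x}(x)$ is uniform on $\{1,\dots,d\}$.
Let $p=p_t(x,y)$ be the probability that $\sigma(x)=y$ given the history; it depends only on the sets $R_t$ and $\sigma(R_t)$.
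Let $q=q_t(x,y)$ be $1/s$ on available arcs and $0$ elsewhere.
For adapted $f$, write
\[
\ang f=\int_0^1\E\sum_{x\in R_t}\sum_yf_t(x,y)\,\frac{dt}t,
\qquad\text{so that}\qquad
\E\sum_xf_{T_x}(x,\sigma(x))=\ang{pf}.
\]
The second formula holds because conditioning on $T_x=t$ has the same effect on the history as conditioning on the event $x\in R_t$, which has probability $t$.
Since $\ang{\one_{y=\tau(x)}/s}=\frac ndH_d$, we get
\begin{equation}\label{eq:identity}
c(G)=\frac ndH_d-M+X,\qquad
M=\ang{\one_{y=\tau(x),\ x\not\to y}/s},\qquad
X=\ang{\one_{y=\tau(x)}(p-q)}.
\end{equation}

Put $\kl=p\log(p/q)-p+q\ge0$. The distribution $p_t(x,\cdot)$ has entropy $\log s-\sum_y\kl$, so the chain rule gives
\[
\Lambda:=\frac nd\log d!-\log\per G=\ang{\kl}.
\]
Let $A=\Lambda+n/d$. The Egorychev--Falikman theorem gives $\per G\ge d^nn!/n^n\ge(d/e)^n$, and hence $A=O(nL/d)$.

\begin{lemma}\label{lem:uniform}
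Each of the following holds for some adapted $\kappa\ge0$.
\begin{enumerate}
\item[(a)] For $K\ge100$, we have $p\le\min\{1,\frac K{td}\}+\kappa$, where $\ang\kappa=O(A/\log K)$.
\item[(b)] For $0<\delta<1$, we have $|p-\frac1{td}|\le\frac\delta{td}+\kappa$ on available arcs when $t\ge1/d$, where $\ang\kappa=O_\delta(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $p\le\sqrt Kq+O(\kl/\log K)$, which suffices when $s\ge td/\sqrt K$. Otherwise $td>\sqrt K$, and we take $\kappa=p$. By the Chernoff bound, this case contributes at most $n\int_{\sqrt K/d}^1e^{-\Omega(td)}\,dt=O(\frac nd/\log K)$.

(b) We have $|p-q|\le\delta q/4+O_\delta(\kl)$, which suffices when $|s-td|\le\delta td/4$. Otherwise take $\kappa=p+\frac1{td}$. This case contributes $n\int_{1/d}^1O_\delta(e^{-\Omega_\delta(td)})\,dt=O_\delta(n/d)$.
\end{proof}

Part (a) gives $c(G)=O(nL/d)$. It also shows that $O(A)$ cycles are expected to close at times $t\ge1/2$. A cycle of length at most $r$ closes at such a time with probability at least $2^{-r}$, so the expected number of these short cycles is $O_r(A)$.

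The next lemma says that short segments of $\sigma$ look like random walks. For a function $f$ on walks with $r$ arcs, let
\[
S(f)=\E\sum_xf(x,\sigma(x),\dots,\sigma^r(x)),\qquad
B(f)=d^{-r}\sum_{x_0\to\dots\to x_r}f(x_0,\dots,x_r).
\]

\begin{lemma}\label{lem:local}
If $0\le f\le1$ and $\delta>0$, then $|S(f)-B(f)|\le\delta B(f)+O_{r,\delta}(A)$.
\end{lemma}

\begin{proof}
Let $f'(x_0,\dots,x_{r-1})$ be the average of $f(x_0,\dots,x_{r-1},y)$ over $y\in N^+(x_{r-1})$. Then $B(f')=B(f)$, so by induction on $r$ it is enough to show that $|S(f)-S(f')|\le\delta S(f')+O_{r,\delta}(A)$ for all small $\delta$.

At a cost of $O_r(A)$, we ignore segments on cycles of length at most $r$.
Count a segment $x_0,\dots,x_r$ of $\sigma$, with weight $f$, only if $x_{r-1}$ is revealed at a time $t\in[\frac14,\frac12]$ and after $x_0,\dots,x_{r-2}$.
The expected count is $\gamma S(f)$, where $\gamma=\int_{1/4}^{1/2}(1-t)^{r-1}\,dt$.
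The condition is adapted, so Lemma~\ref{lem:uniform}(b) lets us replace $p$ by $\frac1{td}$ on available arcs, up to a relative error $\delta$ and an additive error $O_\delta(A)$.
Given $\sigma$ and the event $R_t\cap\{x_0,\dots,x_{r-1}\}=\{x_{r-1}\}$, all but at most $r$ arcs out of $x_{r-1}$ are available with probability exactly $t$.
So after the replacement the count is $\gamma S(f')+O_r(n/d)$.
\end{proof}

Next we show that when $M$ is small, the two ends of a strand have nearly the same neighborhood. Put
\[
\rho(x,y)=\frac{|N^+(x)\setminus N^-(y)|}d,\qquad\Delta(t)=\E\sum_{x\in R_t}\rho(x,\tau(x)).
\]

\begin{lemma}\label{lem:ends}
For $1\le s_0\le d/2$, we have $\displaystyle\int_{s_0/d}^{1/2}\frac{\Delta(t)}{t^2d}\,dt=O\paren{M+\frac A{s_0}}$.
\end{lemma}

\begin{proof}
Let $\mu(t)$ be the expected number of $x\in R_t$ with $x\not\to\tau(x)$.
Given $\sigma$ and the strand of such an $x$, the mean of $s$ is at most $1+td$. By Jensen's inequality, $M\ge\frac12\int_{1/d}^1\frac{\mu(t)}{t^2d}\,dt$.

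Let $1/d\le t\le1/2$, and let $\mu'(t)$ be the expected number of $x\in R_t$ with $\sigma(x)\ne\tau(x)$ and $\sigma(x)\not\to\tau(x)$.
A path of $\sigma$ with $r$ arcs that does not span its cycle is a strand with probability $t^2(1-t)^r$. Extending each path counted by $\mu'$ by one arc gives a path counted by $\mu$. Hence $\mu'(t)\le2\mu(t)$.

Given $\sigma$ and the strand ending at $x$, each arc from $x$ to a vertex off the strand is available with probability at least $t$, and the strands have at most $n$ vertices in total.
So the expected number of available arcs $x\to y$ with $y\ne\tau(x)$ and $y\not\to\tau(x)$ is at least $t(d\Delta(t)-n)$.
Lemma~\ref{lem:uniform}(b) with $\delta=1/2$ now gives $\mu'(t)\ge\frac12(\Delta(t)-\frac nd)-\kappa(t)$, where $\kappa(t)\ge0$ and $\int\kappa(t)\frac{dt}t=O(A)$.
Thus $\Delta(t)\le4\mu(t)+2\kappa(t)+n/d$, and we integrate.
\end{proof}

Let $\cut(Q)$ be the number of arcs leaving a vertex set $Q$. By regularity, this is also the number of arcs entering $Q$.
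We call both kinds \emph{cross arcs} of $Q$, and put $m_Q=\cut(Q)/d$.
When $Q$ is understood, $\alpha_v$ and $\beta_v$ denote the fractions of the out-arcs and of the in-arcs of a vertex $v$ of $G$ that are cross arcs.
Call $v$ \emph{heavy} if $\alpha_v+\beta_v>1/20$, and \emph{light} otherwise.
As $\sum_v\alpha_v=\sum_v\beta_v=2m_Q$, at most $80m_Q$ vertices are heavy.
Fix $\eps_0=10^{-20}$.

\begin{lemma}\label{lem:clusters}
There is a family of disjoint vertex sets, called \emph{clusters}, such that every cluster $Q$ has $m_Q\le\eps_0d$, $\bigl||Q|-d\bigr|\le8\eps_0d$, and $\alpha_v+\beta_v\le1$ for all $v$. Moreover, if $U$ is the set of vertices in no cluster, then
\begin{equation}\label{eq:cover}
|U|+\sum_Q\Bigl(m_Q+\bigl||Q|-d\bigr|\Bigr)=O\paren{\frac dL\paren{M+\frac nd}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps(x)=\cut(N^+(x))/d^2$. Then $\sum_x\eps(x)=B(f)$ for $f(x,y)=|N^+(y)\setminus N^+(x)|/d$. We first bound this sum.

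For any vertex $x$, let $\tau_t(x)$ be the start of the strand that would end at $x$ if $x$ were added to $R_t$. This does not depend on $T_x$, so $\Delta(t)=t\,\E\sum_x\rho(x,\tau_t(x))$.
If $x\notin R_t$ and the cycle of $x$ meets $R_t\setminus\{\sigma(x)\}$, then $\tau_t(\sigma(x))=\tau_t(x)$.
The expected number of other $x$ is at most $nt+O(c(G)/t)$, which is $O(nd^{-1/4})$ for $t\in[d^{-1/2},d^{-1/4}]$.
For these $t$, the triangle inequality gives $S(f)\le2\Delta(t)/t+O(nd^{-1/4})$.
Integrating against $\frac{dt}{td}$ and using Lemma~\ref{lem:ends} gives $\frac LdS(f)=O(M+\frac nd)$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:eps}
\sum_x\eps(x)=O\paren{\frac dL\paren{M+\frac nd}}.
\end{equation}

We use two standard facts about cuts. First, $\cut(S)\ge|S|(d-|S|)$. Second, both $\cut(S\cap S')$ and $\cut(S\setminus S')+\cut(S'\setminus S)$ are at most $\cut(S)+\cut(S')$.
For each $x$ with $\eps(x)\le\eps_0$, let $\mathcal S_x$ be the family of sets $S$ with $\cut(S)\le\eps_0d^2$ and $|S\triangle N^+(x)|\le d/2$.
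The two facts show that each $S\in\mathcal S_x$ satisfies
\[
|S\triangle N^+(x)|\le4\bigl(\cut(S)+\cut(N^+(x))\bigr)/d\le8\eps_0d.
\]
They also show that if $S\in\mathcal S_x$ and $S'\in\mathcal S_{x'}$, then $|S\cap S'|$ is at most $4\eps_0d$ or at least $(1-4\eps_0)d$. In the second case $\mathcal S_x=\mathcal S_{x'}$.

From each distinct family choose one cluster $Q$, minimizing $\cut(Q)$ and then $|Q|$.
Moving one vertex into or out of $Q$ cannot decrease the cut, so $\alpha_v+\beta_v\le1$.
If two clusters $Q,Q'$ intersected, then minimality would give $\cut(Q\setminus Q')>\cut(Q)$ and $\cut(Q'\setminus Q)>\cut(Q')$, contrary to the second fact.

If $Q$ is chosen from $\mathcal S_x$, then $m_Q\le\eps(x)d$ and $|Q\triangle N^+(x)|\le8\eps(x)d$.
For a light $v\in Q$, either $\eps(v)>\eps_0$ or $Q\in\mathcal S_v$, and in both cases $m_Q+\bigl||Q|-d\bigr|\le9\eps(v)d$. There are at least $d/2$ such $v$.
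Also $d|U|=\sum_x|N^+(x)\cap U|\le(8+1/\eps_0)\,d\sum_x\eps(x)$.
So \eqref{eq:cover} follows from \eqref{eq:eps}.
\end{proof}

From now on, $e_Q$ denotes nonnegative numbers with $\sum_Qe_Q=O(A)$, where the sum is over clusters. They may change from line to line.
Suppose that functions $f_Q\ge0$ satisfy $\sum_Qf_Q=O(1)$ pointwise, and that $r$ and $\delta$ are constants.
Apply Lemma~\ref{lem:local} to the sum of those $f_Q$ with $S(f_Q)>(1+\delta)B(f_Q)$, and then to the sum of those with $S(f_Q)<(1-\delta)B(f_Q)$. This gives
\begin{equation}\label{eq:localQ}
|S(f_Q)-B(f_Q)|\le\delta B(f_Q)+e_Q.
\end{equation}
Let $u_Q$ be the number of cross arcs of $Q$ used by $\sigma$. Every arc is a cross arc of at most two clusters, so \eqref{eq:localQ} gives $\E u_Q\le2.1m_Q+e_Q$. We also need a tail bound.

\begin{lemma}\label{lem:tail}
For positive integers $\theta_Q$ and $K\ge100$, we have
\[
\E(u_Q-\theta_Q)_+\le2K\paren{\frac{m_Q}{\theta_Q}+\frac Ld}\E u_Q+\frac{e_Q}{\log K}.
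\]
\end{lemma}

\begin{proof}
The left side counts cross arcs that are revealed after the first $\theta_Q$. Apply Lemma~\ref{lem:uniform}(a), and in the main term bound the indicator of this adapted condition by $\one_{u_Q\ge\theta_Q}$, which depends only on $\sigma$.
Given $\sigma$, an unused arc is available with probability $t^2$ and contributes at most $K/d$. A used arc is available with probability $t$ and contributes at most $2KL/d$.
There are $2m_Qd$ cross arcs, so Markov's inequality finishes the proof.
\end{proof}

The next lemma shows that a cluster with $md$ outgoing arcs loses about $\log m$ cycles, unless entropy is spent to prevent this.

\begin{lemma}\label{lem:leak}
For every $\eta>0$, we have $\sum_Q\log(2+m_Q)\le O(M)+\eta A+O_\eta(n/d)$.
\end{lemma}

\begin{proof}
Let $m_0$ be large in terms of $\eta$. Clusters with $m_Q<m_0$ contribute $O_\eta(n/d)$.
Fix a cluster $Q$ with $m=m_Q\ge m_0$, and write $u=u_Q$.
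Call a strand \emph{split} if exactly one of its ends is in $Q$, and let $Z(t)\le u$ be the number of split strands.

We first show that many strands are split at time $t_0=10^{-4}$. Put $r_0=10^5$.
Call a cross arc of $\sigma$ \emph{isolated} if none of the $r_0$ arcs before it or after it on its cycle is a cross arc. We count these using \eqref{eq:localQ}.
For single cross arcs, $B=2m$. For two consecutive cross arcs, $B=\sum_v\alpha_v\beta_v$.
Since $\alpha_v\beta_v\le(\alpha_v+\beta_v)^2/4$ and $\alpha_v+\beta_v\le1$, the light vertices contribute at most $m/20$ to this sum, and the heavy ones contribute at most
\[
\frac14\sum_{v\text{ heavy}}(\alpha_v+\beta_v)\le\frac14\paren{2m+\frac{(80m)^2}d}\le0.51m.
\]
For two cross arcs at any fixed larger distance, $B\le(2m)^2/d$, because a step of the random walk hits a given vertex with probability at most $1/d$.
Each pair spoils at most two arcs. So with $\delta=0.01$, the expected number of isolated arcs is at least $0.8m-e_Q$.

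With probability at least $1-t_0-2(1-t_0)^{r_0}\ge3/4$, a given isolated arc is the only cross arc of a strand at time $t_0$. Hence $\E Z(t_0)\ge0.6m-e_Q$.
Put $\theta=\lceil10^4m\rceil$. Lemma~\ref{lem:tail} with $K=100$ gives $\E(u-\theta)_+\le0.05m+e_Q$, so
\begin{equation}\label{eq:start}
\E\min\{Z(t_0),\theta\}\ge0.55m-e_Q.
\end{equation}

Next we show that split strands persist. Fix $t_1\in[m^{3/4}/d,m/d]$ and put
\[
h=10^{-9}t_1d\ge2,\qquad W(t)=Z(t)-2000mt,\qquad\Psi(w)=\frac{w_+}{w_++h},\qquad g(w)=\frac{h\one_{w>0}}{(w+h)^2}.
\]
We have $\Psi(w)\ge\min\{w,\theta\}/(2\theta)$, so \eqref{eq:start} gives $\E\Psi(W(t_0))\ge10^{-5}-e_Q/m$.
As $t$ decreases, $\Psi(W)$ grows at rate $2000m\,g(W)$ between reveals.
A reveal decreases $Z$ only if it joins two split strands or uses a cross arc. It then decreases $Z$ by at most $2$, and so decreases $\Psi(W)$ by at most $8g(W)\le8/h$.

At most $Z^2$ available arcs join two split strands. Let $b(t)$ and $u(t)$ be the numbers of available cross arcs that are unused and used by $\sigma$, respectively.
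Apply Lemma~\ref{lem:uniform}(a) with $K=100$. An arc $x\to y$ matters only to clusters containing $x$, $\tau(x)$, or $y$, so the errors have the form $e_Q$, and
\[
\E\Psi(W(t_1))\ge\E\Psi(W(t_0))+\E\int_{t_1}^{t_0}g(W)\paren{2000m-800\,\frac{Z^2+b(t)+u(t)}{t^2d}}dt-\frac{e_Q}h.
\]
We have $Z^2\le2W^2+2(2000mt)^2$ and $g(W)W^2\le h$. Also $b(t)\le2mdt^2+|b(t)-\E[b(t)\mid\sigma]|$.
Since $m\le\eps_0d$, the terms $2(2000mt)^2$ and $2mdt^2$ are absorbed by $2000m$.
The term $2W^2$ costs at most $1600h/(t_1d)=1.6\cdot10^{-6}$.

Given $\sigma$, the variable $b(t)$ is a sum of at most $2md$ products of two independent indicators of mean $t$, and each indicator occurs in at most $2d$ products. Its variance is therefore $O(md^2t^3)$, and its fluctuations cost $O(\sqrt m/h)$.
Finally, $\E u(t)=t\,\E u$, so $u(t)$ costs $O(L\,\E u/(dh))=O((\sqrt m+e_Q)/h)$.
As $h\ge10^{-9}m^{3/4}$ and $m_0$ is large,
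\[
\E Z(t_1)\ge h\,\E\Psi(W(t_1))\ge5\cdot10^{-15}t_1d-e_Q,
\]
where $e_Q$ does not depend on $t_1$.

In expectation, at most $160mt_1\le10^{-15}t_1d$ strands have a heavy end. Every other split strand has $\rho(x,\tau(x))\ge0.9$, and a strand is split for at most two clusters.
Integrate over $t_1$ against $\frac{dt_1}{t_1^2d}$, sum over $Q$, and apply Lemma~\ref{lem:ends} with $s_0=m_0^{3/4}$. We obtain
\[
\sum_{Q:\,m_Q\ge m_0}\paren{10^{-15}\log m_Q-e_Qm_0^{-3/4}}\le O\bigl(M+Am_0^{-3/4}\bigr).
\]
The implied constants do not depend on $m_0$, so the lemma follows.
\end{proof}

Call a cluster \emph{good} if $m_Q\le d^{1/20}$. The following estimate is proved in the appendix.

\begin{lemma}\label{lem:per}
We have $\displaystyle\log\per G\ge n\log\frac de+\sum_{Q\text{ good}}\paren{\frac L2-O\bigl(\log(2+m_Q)\bigr)}$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
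Let $N$ be the number of clusters. By \eqref{eq:cover}, $L(\frac nd-N)\le O(M+\frac nd)$.
A cluster that is not good has $L\le20\log m_Q$, and $\log d!\le d\log\frac de+\frac L2+1$. So Lemma~\ref{lem:per} gives
$A=O\bigl(M+\frac nd+\sum_Q\log(2+m_Q)\bigr)$.
Taking $\eta$ to be a small constant in Lemma~\ref{lem:leak}, we conclude that
\begin{equation}\label{eq:budget}
A+\sum_Q\log(2+m_Q)=O\paren{M+\frac nd}.
\end{equation}
It remains to show that
\begin{equation}\label{eq:X}
X\le O\paren{\frac{M+n/d}\omega},
\end{equation}
since \eqref{eq:identity} then gives
\begin{equation}\label{eq:final}
c(G)\le\frac ndH_d-\frac M2+O\paren{\frac n{d\omega}}.
\end{equation}
We split the integral defining $X$ into the range $L^{14}/d\le t\le L^{-4}$ and the remaining set of times $J$.

\medskip

First consider $L^{14}/d\le t\le L^{-4}$. For $x\in R_t$, let $\Gamma(x)$ be the set of $y$ with $p>(1+L^{-2})q$. Each such $y$ has $\kl=\Omega(L^{-4}q)$.
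We bound $p-q$ at $y=\tau(x)$ in four cases.
\begin{itemize}
\item If $\tau(x)\notin\Gamma(x)$, then $p-q\le L^{-2}q$. The total is $O(\frac n{dL})$.
\item If $p>Lq$, then $p=O(\kl/\omega)$. The total is $O(A/\omega)$.
\item If $p\le Lq$ and $|\Gamma(x)|>L^6$, then $p=O(L^{-1}\sum_{y'}\kl(x,y'))$. The total is $O(A/L)$.
\item Otherwise $\tau(x)\in\Gamma(x)$ and $|\Gamma(x)|\le L^6$, and we call $x$ a \emph{hit}.
\end{itemize}
We claim that the expected number of hits at time $t$ is $O(nt/L^4)$. Given the claim, Lemma~\ref{lem:uniform}(a) with $K=L$ bounds the last case by $O(\frac n{dL^2}+\frac A\omega)$.

To prove the claim, reveal $\sigma$ in the opposite order, using the times $1-T_x$. Lemma~\ref{lem:uniform} applies to this process too.
It reveals the vertices of $R_t$ first, and after that all the sets $\Gamma(x)$ are known.
The expected number of hits with $\tau(x)=x$ is at most $nt^2+t\,c(G)$.
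Every other hit comes from a nontrivial path of $\sigma$ from some $y\in\Gamma(x)$ to $x$ that meets $R_t$ only at $x$.
Consider the last arc of this path to be revealed, and let $t'$ be its time in the reversed process.

Put $\xi=t/L^4$. In expectation, at most $n\xi$ hits have $t'<\xi$.
At any time $t'$, each pair $(x,y)$ determines at most one arc that could complete its path: follow revealed arcs forward from $y$ and backward from $x$, and join the two vertices reached.
There are at most $L^6|R_t|$ pairs to consider, and each revealed arc completes at most one hit.
By Lemma~\ref{lem:uniform}(a), the expected number of hits with $t'\ge\xi$ is at most
\[
\int_\xi^1L^6nt\cdot\frac{100}{t'd}\,\frac{dt'}{t'}+O(A)=O\paren{\frac{L^{10}n}d}.
\]
All these bounds are $O(nt/L^4)$, which proves the claim.

\medskip

Now consider $t\in J$. Given $\sigma$, call $y\in N^+(x)$ \emph{blocked} for $x$ if $\sigma^{-1}(y)\not\to\sigma(x)$. Let $s^*$ be the number of available arcs $x\to y$ with $y$ not blocked.
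Fix the history, and suppose that $x\to\tau(x)$.
If $\sigma(x)=\tau(x)$ and $y$ is counted by $s^*$, then exchanging the images of $x$ and $\sigma^{-1}(y)$ gives a cycle-factor with the same history. This cycle-factor determines $\sigma$ and $y$.
So $\E[\one_{\sigma(x)=\tau(x)}s^*\mid\text{history}]\le1$, and the contribution of $J$ to $X$ is at most
\[
\E\sum_{x\text{ closes},\ T_x\in J}\paren{1-\frac{s^*}s}.
\]

Let $\phi(x)d$ be the number of vertices blocked for $x$, and let $\ell$ be the length of the cycle through $x$.
Condition on $\sigma$, on $T_x=t$, and on $x$ closing its cycle. Then $x\to\sigma(x)$ is available and $\sigma(x)$ is not blocked. The arcs from $x$ to other vertices of the cycle are unavailable, and the arcs to vertices off the cycle are available independently with probability $t$.
If $\ell\le d/2$, then by symmetry $1-s^*/s$ has mean at most $2\phi(x)$.
If $\ell>d/2$, then it has mean at most $t\phi(x)d$, and $\int_0^1t(1-t)^{\ell-1}\,dt\le4/d^2$.
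Hence the contribution of $J$ is at most
\begin{equation}\label{eq:blocked}
2\,\E\sum_{x\text{ closes},\ T_x\in J}\phi(x)+\frac4d\,\E\sum_x\phi(x).
\end{equation}

For $v$ in a good cluster $Q$, put $a(v)=\min\{1,(|N^+(v)\setminus Q|+|Q\setminus N^-(v)|)/d\}$ and $\nu(v)=u_Q/d$. For all other $v$, put $a(v)=1$ and $\nu(v)=0$.
Let $\chi(x)$ indicate that $x$ and $\sigma(x)$ lie in different good clusters.
If $x$ and $\sigma(x)$ lie in the same good cluster $Q$ and $y$ is blocked, then either $y\notin Q$, or $\sigma^{-1}(y)\to y$ is a cross arc, or $\sigma^{-1}(y)\in Q\setminus N^-(\sigma(x))$. So in all cases
\[
\phi(x)\le a(x)+a(\sigma(x))+\nu(x)+\chi(x).
\]
A good cluster has $\sum_{v\in Q}a(v)\le2m_Q+|Q|(|Q|-d)/d$. Put $u^*=\sum_{Q\text{ good}}u_Q$. By \eqref{eq:cover}, \eqref{eq:budget}, and the bound on $\E u_Q$,
\[
\sum_va(v)=O\paren{\frac dL\paren{M+\frac nd}},\qquad\E u^*=O\paren{d^{1/20}\,\frac nd}.
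\]
The second term of \eqref{eq:blocked} is $O(\frac1d(\sum_va(v)+\E u^*))$, which is within the bound \eqref{eq:X}. We estimate the first term in three parts.

For the terms in $a$, note that $\E\sum_{x\in R_t}(a(x)+a(\tau(x)))=2t\sum_va(v)$. Lemma~\ref{lem:uniform}(a) with $K=\sqrt L$ bounds their total by
\[
2\sum_va(v)\int_J\min\Bigl\{1,\frac{\sqrt L}{td}\Bigr\}\,dt+O\paren{\frac A\omega}
=O\paren{\frac\omega{\sqrt L}\paren{M+\frac nd}+\frac A\omega}.
\]

For the terms in $\nu$, clusters with $u_Q\le\sqrt d$ contribute at most $c(G)/\sqrt d$. The others contribute at most $3\sum_{Q\text{ good}}\E(u_Q-\lfloor\sqrt d/2\rfloor)_+$. By Lemma~\ref{lem:tail} with $K=L$, this is $O(Ld^{-9/20}\,\E u^*+A/\omega)$.

For the terms in $\chi$, vertices with $T_x\le d^{-1/2}$ contribute at most $d^{-1/2}\,\E u^*$. At any time, at most $u^*$ strands have their ends in different good clusters. So by Lemma~\ref{lem:uniform}(a) with $K=L$, the other vertices contribute $O(Ld^{-1/2}\,\E u^*+A/\omega)$.

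Together with \eqref{eq:budget}, these estimates prove \eqref{eq:X}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $j=\lceil4L\rceil$, $\ell=\lceil3\log j\rceil$, and $N=10j\ell$.
Take a set $V_1$ of $d$ vertices with loops, a set $V_2$ of $d-j$ vertices, and all arcs between $V_1$ and $V_2$ in both directions. Each vertex of $V_1$ still needs $j-1$ out-arcs and $j-1$ in-arcs.

Add $\ell$ layers, each consisting of $10j$ copies of $K_d^\circ$. From each layer delete $(j-1)d$ vertex-disjoint non-loop arcs, with at most $d/10$ in each clique.
Arrange the deleted arcs into $(j-1)d$ sequences $(a_i\to b_i)_{i=1}^\ell$, where the $i$-th arc comes from layer $i$. Assign $j-1$ sequences to each $v\in V_1$, and for each of them add the \emph{new} arcs
\[
v\to b_1,\qquad a_1\to b_2,\qquad\dots,\qquad a_{\ell-1}\to b_\ell,\qquad a_\ell\to v.
\]
The resulting digraph $G_0$ is $d$-regular and has at most $(N+2)d$ vertices.

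Suppose that a cycle-factor uses $f$ arcs from $V_1$ to the first layer. Then it uses $f$ arcs out of every layer. It also uses $d-j$ arcs from $V_1$ to $V_2$, and so it has exactly $j-f$ loops in $V_1$.
Let $F_f$ be the number of such cycle-factors. Then $F_0=\binom dj(d-j)!^2\prod_C\per C$, where $C$ ranges over the $N$ damaged cliques, and $\per C\ge0.9\,d!$ by a union bound.

To bound $F_f$, choose the $f$ arcs into the first layer, and then work through the layers in order.
If $u$ chosen arcs enter a clique $C$, where $1\le u\le j$, then its $u$ exits and its internal arcs can be chosen in at most $(d/10)^u(d-u)!\le8^{-u}\per C$ ways.
Finally choose the loops in $V_1$ and the arcs between $V_1$ and $V_2$. This gives
\[
\frac{F_f}{F_0}\le\frac{(jd)^f}{f!}\cdot8^{-\ell f}\cdot\paren{\frac{2j}d}^f\le\frac{(2j^{-4})^f}{f!}.
\]
So $f=0$ with probability at least $1-4j^{-4}$, and on this event each damaged clique carries a uniformly random cycle-factor.

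A uniformly random permutation of $d$ points, conditioned to contain $i$ given disjoint non-loop arcs, has $H_{d-i}$ cycles on average. If $k\le d/10$ arcs were deleted from $C$, then inclusion--exclusion gives
\[
\frac{\per C}{d!}\bigl(c(C)-H_d\bigr)=\sum_{i=0}^k(-1)^i\binom ki\frac{(d-i)!}{d!}(H_{d-i}-H_d)=O(1/d).
\]
Therefore
\[
c(G_0)\ge(1-4j^{-4})\bigl(j+NH_d-O(N/d)\bigr)\ge NH_d+j-1\ge(N+2)H_d+L.
\]

We have $N=O(L\omega)$. For $n\ge dL^2$, take $\lfloor\frac{n-d}{(N+2)d}\rfloor=\Omega(\frac n{dL\omega})$ disjoint copies of $G_0$.
Cover the remaining vertices by copies of $K_d^\circ$ and one $d$-regular circulant digraph on fewer than $2d$ vertices.
The union $G$ satisfies $c(G)\ge\frac ndH_d+\Omega(\frac n{d\omega})-2H_d=\frac nd\paren{H_d+\Omega(1/\omega)}$.
\end{proof}

Gajjala~\cite{Gaj} also asked whether nearly extremal digraphs must be built mostly from structures resembling $K_d^\circ$. The same argument gives an answer for large $d$.

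\begin{theorem}[Stability]\label{thm:stability}
Let $d$ be large and $\lambda\ge1$. If a $d$-regular digraph $G$ on $n$ vertices has $c(G)\ge\frac nd(H_d-\lambda)$, then there are disjoint vertex sets $Q_1,\dots,Q_N$ such that
\[
\Bigl(n-\sum_i|Q_i|\Bigr)+\sum_i\bigl||Q_i|-d\bigr|=O\paren{\frac{\lambda n}{\log d}}
\quad\text{and}\quad
\sum_i\log\paren{2+\frac{\cut(Q_i)}d}=O\paren{\frac{\lambda n}d}.
\]
\end{theorem}

For bounded $\lambda$, a typical $Q_i$ thus has about $d$ vertices and sends out only $O(d)$ arcs. The damaged cliques above show that $O(d)$ cannot be replaced by $o(d)$.

\begin{proof}
By \eqref{eq:final}, $M=O(\lambda n/d)$. Take the $Q_i$ to be the clusters, and apply \eqref{eq:cover} and \eqref{eq:budget}.
\end{proof}

\appendix
\section{A lower bound on the permanent}

We prove Lemma~\ref{lem:per} using two known inequalities.
Let $Y$ be a nonnegative $r\times r$ matrix, and let $P$ be a doubly stochastic matrix that vanishes wherever $Y$ does. Then
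\begin{align}
\log\per Y&\ge\log\frac{r!}{r^r}+\sum_{x,y}P_{xy}\log\frac{Y_{xy}}{P_{xy}},\label{eq:vdw}\\
\log\per Y&\ge\sum_{x,y}\paren{P_{xy}\log\frac{Y_{xy}}{P_{xy}}+(1-P_{xy})\log(1-P_{xy})}.\label{eq:bethe}
\end{align}
The first is the Egorychev--Falikman theorem combined with matrix scaling; see Gurvits~\cite{Gur08}.
The second is the Bethe lower bound, which Gurvits~\cite{Gur11} derived from an inequality of Schrijver~\cite{Sch}.

\begin{proof}[Proof of Lemma~\ref{lem:per}]
The \emph{core} $C$ of a good cluster $Q$ is its set of light vertices. Let $V_0$ be the set of vertices in no core, and call an arc \emph{outer} if it does not lie inside a core.
In this proof, for $x$ in a core, $\alpha_x$ and $\beta_x$ denote the fractions of its out-arcs and in-arcs that are outer. For $x\in V_0$ we put $\alpha_x=\beta_x=0$.
A core $C$ has size $k=(1\pm0.001)d$, its vertices have $\alpha_x,\beta_x\le0.06$, and
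\[
\mu:=\sum_{x\in C}\alpha_x=\sum_{x\in C}\beta_x\le81m_Q.
\]
Greedily partition $C$ into $D=O((1+\mu)^2)$ \emph{out-classes} $g$, each of which is a singleton or has $\alpha_g:=\sum_{x\in g}\alpha_x\le1/(1+\mu)$.
Similarly partition $C$ into \emph{in-classes} $h$, using $\beta$. Note that $D=O(d^{1/10})$.

We first count matchings inside one core. We claim that if $S,S'\subseteq C$ both have size $u\le D$, then the number of bijections from $C\setminus S$ to $C\setminus S'$ along arcs is at least
\begin{equation}\label{eq:core}
\Omega(\sqrt d)\,d^{k-u}e^{\mu-k}\prod_{x\in C\setminus S}(1-\alpha_x)\prod_{y\in C\setminus S'}(1-\beta_y).
\end{equation}
For each arc $x\to y$ of $G$, put $w_{xy}=1/(d(1-\alpha_x)(1-\beta_y))$, and put $w_{xy}=0$ for non-arcs.
On $C\times C$, the row and column sums of $w$ are $1+O(\mu/d)$. The total is at least $k+\mu$, because $dw_{xy}\ge1+\frac{\alpha_x}{1-\alpha_x}+\frac{\beta_y}{1-\beta_y}$ on arcs.
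Let $Y$ be the submatrix on $(C\setminus S)\times(C\setminus S')$, which has order $r=k-u$.
Its row and column sums are $1+O(d^{-0.9})$, its total is at least $r+\mu-u-o(1)$, and each row and column has at least $0.9r$ nonzero entries.

We can make all row and column sums equal to $1$ by adding a matrix of the form $(\rho_x+\rho'_y)$ with entries $O(d^{-1.9})$.
Each zero entry $xy$ of $Y$ is joined by at least $r^2/2$ paths $xy',x'y',x'y$ of nonzero entries. Spread the correction at $xy$ evenly over these paths, with signs $+,-,+$.
Each entry lies in at most $3r^2$ such paths, so we obtain a doubly stochastic $P$ with the same support as $Y$ and with $P_{xy}=Y_{xy}+O(d^{-1.9})$.
The nonzero entries of $Y$ are at least $1/d$, so
\[
\sum P_{xy}\log\frac{Y_{xy}}{P_{xy}}=\sum(Y_{xy}-P_{xy})-o(1)\ge\mu-u-o(1).
\]
By \eqref{eq:vdw}, $\per Y=\Omega(\sqrt d\,e^{\mu-k})$, which is \eqref{eq:core}.

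We now join the cores. Call a set $F$ of outer arcs \emph{admissible} if it has the following properties:
\begin{itemize}
\item every vertex of $V_0$ is the tail of exactly one arc of $F$ and the head of exactly one;
\item at most one arc of $F$ starts in each out-class, and at most one ends in each in-class;
\item equally many arcs of $F$ enter and leave each core.
\end{itemize}
Let $\Sigma$ be the sum of $\prod_{x\to y\in F}w_{xy}$ over admissible $F$. Put $\varphi(z)=(1-z)\log(1-z)$.
Completing each $F$ inside the cores and using \eqref{eq:core}, we get
\begin{equation}\label{eq:join}
\log\per G\ge nL+\log\Sigma+\sum_C\Bigl(\frac L2-O(1)+\mu-k+\sum_{x\in C}\log\bigl((1-\alpha_x)(1-\beta_x)\bigr)\Bigr).
\end{equation}

To estimate $\Sigma$, we write it in terms of the permanent of a new matrix $Y$.
Its rows are the vertices of $V_0$, the out-classes, and one extra row $h^*$ for each in-class $h$.
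Its columns are the vertices of $V_0$, the in-classes, and $D$ extra columns for each core.
Each outer arc $x\to y$ adds $w_{xy}$ to the entry whose row contains $x$ and whose column contains $y$.
We put a $1$ in each position $(h^*,h)$, and in each position where an out-class or extra row of a core meets an extra column of that core.

In a nonzero term of $\per Y$, the extra columns of a core are taken by the out-classes that send no outer arc and by the rows $h^*$ for which $h$ receives one. So as many arcs enter the core as leave it, and $\per Y=\Sigma\prod_CD!$.

Define $P$ as follows. Each outer arc adds $1/d$ to its entry. An out-class $g$ has $(1-\alpha_g)/D$ in each extra column of its core. The row $h^*$ has $1-\beta_h$ in column $h$ and $\beta_h/D$ in each extra column of its core.
This matrix is doubly stochastic.
Apply \eqref{eq:bethe}, using $\varphi(z)\ge-z$ in all positions other than $(h^*,h)$, and using the log-sum inequality where several arcs share an entry. The outer arcs contribute at least
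\[
-|V_0|-\sum_C\Bigl(\mu+\sum_{x\in C}\bigl(\alpha_x\log(1-\alpha_x)+\beta_x\log(1-\beta_x)\bigr)\Bigr).
\]
In the remaining entries of each core the terms $\beta_h\log\beta_h$ cancel, and these entries contribute at least
\[
D\log D-D-\sum_g\varphi(\alpha_g)-\sum_h\varphi(\beta_h).
\]
Substituting into \eqref{eq:join}, and using $\log D!\le D\log D-D+O(\log(1+D))$, gives
\[
\log\per G\ge n\log\frac de+\sum_C\Bigl(\frac L2-O(\log(1+D))+\sum_{x\in C}\bigl(\varphi(\alpha_x)+\varphi(\beta_x)\bigr)-\sum_g\varphi(\alpha_g)-\sum_h\varphi(\beta_h)\Bigr).
\]
The terms of a singleton class cancel exactly. Since $\varphi(z)=-z+O(z^2)$, any other out-class $g$ contributes $O(\alpha_g^2)=O(\alpha_g/(1+\mu))$, and these contributions sum to $O(1)$ in each core. The same holds for in-classes.
Finally, $\log(1+D)=O(\log(2+m_Q))$.
\end{proof}

\end{document}
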